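\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\bbbc}{\mathbb C}
\newenvironment{proof}{\par\medskip\centerline{\bf Proof:}\nopagebreak\smallskip}{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the classification of integrable symplectic Monge-Amp\`ere equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doubrov and Ferapontov showed that every integrable non-degenerate symplectic
Monge-Amp\`ere equation in four dimensions is equivalent either to the wave
equation or to one of five equations of heavenly type. We give an elementary
proof which starts from the definition of integrability via hydrodynamic
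reductions and can be checked by hand. At a point where the symbol is
non-degenerate, its two families of null planes carry two binary quartics.
Integrability forces one of them to vanish, and the other one determines the
equation. The six normal forms correspond to the six root types of a binary
quartic.
\end{abstract}

\section{Introduction}

Let $U=(u_{ij})$ be the Hessian matrix of a function $u(x^1,\dots,x^n)$. We
consider symplectic Monge-Amp\`ere equations,
\begin{equation}
F(U)=0, \label{M}
\end{equation}
where $F$ is a linear combination, with constant coefficients, of minors of $U$
of orders $0,\dots,n$. The group $Sp(2n)$ acts on such equations via linear
symplectic changes of the variables $x^i,u_i$, see \cite{LRC}. We work over
$\bbbc$, and denote by $X$ the hypersurface (\ref{M}) in the space of symmetric
matrices. The {\it symbol} at a point of $X$ is the quadratic form
$g(\xi,\xi)=\sum_{i\le j}F_{u_{ij}}\xi_i\xi_j$. A point is called {\it regular}
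if its symbol has rank $n$, and an equation is {\it non-degenerate} if it has a
regular point. Integrability is understood in the sense of hydrodynamic
reductions \cite{FK}; the definition is recalled in Sect.~2.

For $n=3$ the only integrable equations are the linearisable ones. This was
obtained in \cite{FHK} from general integrability conditions derived with the
help of a computer. From now on $n=4$.

Take a point $U_0\in X$ and a three-dimensional subspace $E\subset\bbbc^4$. Let
$M$ be a $4\times3$ matrix whose columns form a basis of $E$. The travelling
wave ansatz $u=v(M^tx)+\frac12x^tU_0x$ turns (\ref{M}) into an equation $f(V)=0$
for the $3\times3$ Hessian matrix $V$ of $v$. As $f$ is again a combination of
minors, we have
\begin{equation}
f(V)=F(U_0+MVM^t)=\tr(GV)+\tr(H\adj V)+\kappa\det V. \label{f}
\end{equation}
Here $\adj$ is the adjugate, $G$ and $H$ are symmetric, and $G$ is the matrix of
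$g|_E$. Set
\begin{equation}
\Delta=4\kappa\det G+2\tr(GHGH)-(\tr GH)^2. \label{Delta}
\end{equation}
This is the quartic linearisability condition of \cite[Sect.~3.5]{FHK}, written
for an equation without constant term. In Sect.~2 we obtain it directly from
hydrodynamic reductions of the four-dimensional equation:

\begin{theorem}\label{thm1}
A non-degenerate equation (\ref{M}) is integrable if and only if $\Delta=0$ for
all $U_0\in X$ and all $E$.
\end{theorem}

At a regular point $U_0$ the symbol has two families of totally null planes.
Each of them can be written as $\langle p(\lambda),q(\lambda)\rangle$ with $p,q$
of degree one in $\lambda$, and gives a binary quartic $F(U_0+pp^t+qq^t)$. We
denote these two quartics by $\psi_+$ and $\psi_-$. In Sect.~3.1 we prove

\begin{theorem}\label{thm2}
(1) At a regular point of an integrable equation, at least one of the quartics
$\psi_\pm$ is identically zero.

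\noindent (2) Two integrable equations which have the same symbol and the same
quartics $\psi_\pm$ at a common regular point are $Sp(8)$-equivalent.
\end{theorem}

Thus it is enough to exhibit one integrable equation for every binary quartic,
up to equivalence. This is done in Sect.~3.2--3.3, and yields the main result of
Doubrov and Ferapontov:

\begin{theorem}\label{thm3} {\rm \cite[Theorem 4]{DF}.}
Every integrable non-degenerate symplectic Monge-Amp\`ere equation in four
dimensions can be brought by a transformation from $Sp(8,\bbbc)$ to one of the
following forms, all of which are integrable:
\begin{enumerate}
\item $u_{11}-u_{22}-u_{33}-u_{44}=0$ (linear wave);
\item $u_{13}+u_{24}+u_{11}u_{22}-u_{12}^2=0$ (second heavenly);
\item $u_{13}-u_{12}u_{44}+u_{14}u_{24}=0$ (modified heavenly);
\item $u_{13}u_{24}-u_{14}u_{23}-1=0$ (first heavenly);
\item $u_{11}+u_{22}+u_{13}u_{24}-u_{14}u_{23}=0$ (Husain);
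\item $\alpha u_{12}u_{34}+\beta u_{13}u_{24}+\gamma u_{14}u_{23}=0$, where
$\alpha+\beta+\gamma=0$ and $\alpha\beta\gamma\ne0$ (general heavenly).
\end{enumerate}
\end{theorem}

The proof in \cite{DF} applies the three-dimensional result of \cite{FHK} to
travelling waves, and deduces that the hyperplane section of the Lagrangian
Grassmannian defined by (\ref{M}) has a four-dimensional singular variety. After
a study of the mutual position of points of this variety, three of them are used
to encode the equation by a pair of binary quartics. The dimension of the
singular variety is then computed for each normal form of the pair. We know of
no other proof; in particular, the extension to all equations $F(u_{ij})=0$ in
\cite{FKN} relies on the list of \cite{DF}. The argument below needs neither the
singular variety nor a classification of pairs, and it does not use the
three-dimensional result.

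The ideas of using travelling waves and binary quartics are due to \cite{DF},
although our quartics are attached to a single smooth point rather than to three
singular ones. Lemma~\ref{weyl} is a version of the classical splitting of a
four-dimensional curvature tensor into its Ricci part and the two halves of the
Weyl tensor, see \cite{AHS}. Kruglikov and Morozov \cite{KM} labelled the six
equations by Petrov types on the basis of their contact symmetry algebras. The
root types found in Sect.~3.3 agree with their labels.

\section{The integrability condition: proof of Theorem \ref{thm1}}

For $p,q\in\bbbc^4$ we write $pq=\frac12(pq^t+qp^t)$ and $p^2=pp^t$, so that
$g(p,q)=dF(pq)$. For a subspace $E$ we denote by $S^2E$ the span of all $pq$ with
$p,q\in E$. We begin with three general remarks.

First, a change of basis $M\to MS$ acts on the coefficients of (\ref{f}) by
\begin{equation}
G\to S^tGS,\qquad H\to(\det S)^2S^{-1}H(S^{-1})^t,\qquad
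\kappa\to(\det S)^2\kappa. \label{basis}
\end{equation}
It multiplies $\Delta$ by $(\det S)^4$, so the condition $\Delta=0$ depends on
$(U_0,E)$ only. Note also that $\Delta$ is polynomial in $U_0$ and $M$.

Second, $X$ is irreducible. Indeed, $F(U+tp^2)$, viewed as a polynomial in
$U,p,t$, has degree one in $t$. Since the matrices $p^2$ span all symmetric
matrices, every non-constant factor of $F$ contributes at least one to this
degree.

Third, the only equivalences we need are rescalings of $F$, translations of $U$,
substitutions $U\to AUA^t$ with $A\in GL(4)$, and the transformations
$$
T_C:\quad F(U)\to\det(I+CU)\,F\big(U(I+CU)^{-1}\big),\qquad C=C^t.
$$
The substitution in $T_C$ is $U^{-1}\to U^{-1}+C$. It fixes the point $U=0$, and
its differential there is the identity. Wherever defined, all these
substitutions have differentials of the form $dU\to A\,dU A^t$ with $A$
invertible. Hence they preserve tangent vectors of rank one, and take regular
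points to regular points.

\medskip

Let us recall the method of hydrodynamic reductions \cite{FK,FHK}. One looks for
solutions whose Hessian is a function $U(R^1,\dots,R^N)$ of $N$ phases $R^i(x)$,
where the direction of the gradient of each phase is also a function of $R$. The
symmetry of third derivatives of $u$ then requires $\partial_iU=p_i^2$, where
$\partial_i=\partial/\partial R^i$ and $p_i(R)\in\bbbc^4$ is proportional to the
gradient of $R^i$. Cross-differentiation gives
$p_i\,\partial_jp_i=p_j\,\partial_ip_j$, so that $\partial_jp_i$ is a multiple of
$p_j$ for $i\ne j$. Differentiating $F(U(R))=0$ once and twice, we obtain
$g(p_i,p_i)=0$ and the Gibbons--Tsarev system
\begin{equation}
\partial_iU=p_i^2,\qquad \partial_jp_i=\rho_{ij}p_j,\qquad
\rho_{ij}=-\frac{d^2F(p_i^2,p_j^2)}{2g(p_i,p_j)},\qquad i\ne j. \label{GT}
\end{equation}
We call $(U;p_1,\dots,p_N)$ {\it admissible} if $U\in X$ is regular,
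$g(p_i,p_i)=0$, and $g(p_i,p_j)\ne0$ for $i\ne j$. An {\it $N$-component
reduction} is a local solution of (\ref{GT}) with admissible values. The
compatibility conditions of (\ref{GT}) are
\begin{equation}
\partial_k\rho_{ij}=\rho_{ik}\rho_{kj},\qquad i,j,k \text{ distinct}. \label{comp}
\end{equation}
The equation is {\it integrable} if, for every $N$, the system (\ref{GT}) is in
involution, that is, if (\ref{comp}) holds identically by virtue of (\ref{GT}).
Each null vector $p_i$ can then be prescribed freely along the $R^i$-axis, which
gives $2N$ arbitrary functions of one variable modulo reparametrisations of the
phases. Each condition (\ref{comp}) involves three indices only. Thus,
integrability means that every admissible triple $(U_0;p_1,p_2,p_3)$ is the
initial value of a three-component reduction.

The Gram determinant of an admissible triple is
$2g(p_1,p_2)g(p_1,p_3)g(p_2,p_3)\ne0$. Hence the triple spans a
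three-dimensional subspace on which $g$ is non-degenerate.

\begin{lemma}\label{three}
An admissible triple $(U_0;p_1,p_2,p_3)$ is the initial value of a
three-component reduction if and only if $\Delta=0$ for $U_0$ and
$E=\langle p_1,p_2,p_3\rangle$.
\end{lemma}

\begin{proof}
We may assume that $U_0=0$, that $E=\bbbc^3$ is spanned by the first three
coordinate vectors, and that $G=I$. For symmetric $3\times3$ matrices set
$$
\sigma(W)=\tr\adj W=\tfrac12\big((\tr W)^2-\tr W^2\big),\qquad
\hat C=(\tr C)I-C.
$$
Since $\tr\hat C=2\tr C$ and $\tr\hat C^2=(\tr C)^2+\tr C^2$, we have
\begin{equation}
\sigma(W+C)=\sigma(W)+\tr(\hat CW)+\sigma(C),\qquad
4\sigma(C)=(\tr\hat C)^2-2\tr\hat C^2. \label{sigma}
\end{equation}
Take $C=\frac12(\tr H)I-H$, so that $\hat C=H$. Putting $W=V^{-1}$ and
completing the square, we get
$$
f(V)=\big(\sigma(W)+\tr(HW)+\kappa\big)\det V
=\big(\sigma(W+C)+\tfrac14\Delta\big)\det V.
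$$
Extend $C$ by zeros to a $4\times4$ matrix and apply $T_{-C}$. This preserves our
triple, takes reductions to reductions, and replaces $W$ by $W-C$ in the
bracket. We may therefore assume that
$$
f(V)=\tr V+\tfrac14\Delta\det V.
$$
If $\Delta=0$, then $U=\sum R^ip_i^2$ is the required reduction.

Conversely, suppose that a reduction exists. As $f$ has no quadratic terms, all
$\rho_{ij}$ vanish at the initial point, and so does $\partial_3\rho_{12}$ by
(\ref{comp}). Hence the mixed derivatives
$\partial_i\partial_jU=2\rho_{ij}p_ip_j$ and $\partial_1\partial_2\partial_3U$
vanish there. At this point
$$
0=\partial_1\partial_2\partial_3F(U(R))=d^3F(p_1^2,p_2^2,p_3^2)
=\tfrac14\Delta\det(p_1,p_2,p_3)^2,
$$
so that $\Delta=0$.
\end{proof}

If $\Delta$ vanishes identically, the equation is integrable by
Lemma~\ref{three}. For the converse it is enough to assume that reductions exist
for a non-empty open set of admissible triples. The corresponding pairs
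$(U_0,E)$ form an open subset of $X\times(P^3)^*$, because points of a smooth
conic persist under small deformations of the conic. By Lemma~\ref{three},
$\Delta=0$ on this subset, and hence everywhere since $X$ is irreducible. This
proves Theorem~\ref{thm1}.

As an open set of triples suffices, integrability is preserved by any of the
above equivalences which is defined near some regular point.

\medskip

\noindent {\bf Remark.} The working hypothesis of \cite{DF} is that the
non-degenerate travelling wave reductions are linearisable. By the
linearisability condition of \cite{FHK}, it gives $\Delta=0$ whenever
$\det G\ne0$, and hence identically. Since Sect.~3 uses nothing else, it proves
the classification under this hypothesis as well.

\section{Classification of integrable equations}

In Sect.~3.1 we show that an integrable equation is determined by a single binary
quartic. In Sect.~3.2 we check that the six normal forms are integrable, and in
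Sect.~3.3 that they account for all quartics.

\subsection{The two quartics: proof of Theorem \ref{thm2}}

Let us move the regular point to $U=0$, and choose a basis in which its symbol is
$\xi_1\xi_4-\xi_2\xi_3$. Then
\begin{equation}
F=\ell(U)+Q(U)+\tr(B\adj U)+c\det U,\qquad \ell(U)=u_{14}-u_{23}, \label{F}
\end{equation}
where $B$ is symmetric and $Q$ is a combination of the minors
$(ij|kl)=u_{ik}u_{jl}-u_{il}u_{jk}$. The two families of null planes
$\Pi_\pm=\langle p_\pm,q_\pm\rangle$ are given by
$$
p_+=(1,\lambda,0,0),\quad q_+=(0,0,1,\lambda);\qquad
p_-=(1,0,\mu,0),\quad q_-=(0,1,0,\mu).
$$
All terms of (\ref{F}) except $Q$ vanish on $S^2\Pi_\pm$, so that
$$
\psi_+(\lambda)=Q(p_+^2+q_+^2),\qquad \psi_-(\mu)=Q(p_-^2+q_-^2).
$$
At $U=p^2+q^2$ the minor $(ij|kl)$ equals $P_{ij}P_{kl}$, where $P_{ij}$ are the
components of $p\wedge q$. In particular, $Q(p^2+q^2)$ depends on $p\wedge q$
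only.

Part (1) of Theorem~\ref{thm2} follows from Theorem~\ref{thm1} and the next
identity.

\begin{lemma}\label{half}
For $U_0=0$ and $E=\Pi_++\Pi_-$ one has, in a suitable basis of $E$,
$$
\Delta=\psi_+(\lambda)\psi_-(\mu).
$$
\end{lemma}

\begin{proof}
The two planes share the vector $r=p_++\mu q_+=p_-+\lambda q_-$. In the basis
$q_+,q_-,r$ the only non-zero entries of $G$ are $G_{12}=G_{21}=-\frac12$. Thus
$$
\det G=0,\qquad \tr GH=-H_{12},\qquad 2\tr(GHGH)=H_{12}^2+H_{11}H_{22},
$$
and $\Delta=H_{11}H_{22}$. Substituting $V={\rm diag}(1,0,1)$ and
$V={\rm diag}(0,1,1)$ in (\ref{f}), we find
$H_{22}=Q(q_+^2+r^2)=\psi_+(\lambda)$ and $H_{11}=Q(q_-^2+r^2)=\psi_-(\mu)$.
\end{proof}

Part (2) is the combination of the following two lemmas.

\begin{lemma}\label{weyl}
If two equations of the form (\ref{F}) have the same quartics $\psi_\pm$, then
their quadratic parts can be made equal by applying some $T_C$ to one of them.
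\end{lemma}

\begin{proof}
The transformation $T_C$ preserves $\ell$, and adds to $Q$ the form
$$
Q_C(U)=\ell(U)\tr(CU)-\ell(UCU).
$$
If $U\in S^2\Pi_\pm$, then $UCU\in S^2\Pi_\pm$ and $Q_C(U)=0$. So $Q_C$ lies in
the kernel of the linear map $Q\mapsto(\psi_+,\psi_-)$. In a basis where
$\ell=\tr$, the gradient of $Q_C$ at $U=I$ is $2C+(\tr C)I$, which vanishes only
for $C=0$. Hence the forms $Q_C$ fill a $10$-dimensional subspace of the kernel.

It remains to see that this is the whole kernel. The $21$ minors satisfy the
relation $(12|34)-(13|24)+(14|23)=0$, so they span a space of dimension at most
$20$. The triple $(P_{13},P_{14}+P_{23},P_{24})$ equals $(1,2\lambda,\lambda^2)$
on $\Pi_+$ and zero on $\Pi_-$. The triple $(P_{12},P_{14}-P_{23},P_{34})$ equals
$(1,2\mu,\mu^2)$ on $\Pi_-$ and zero on $\Pi_+$. Taking products within each
triple, we see that our map is onto the $10$-dimensional space of pairs of
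quartics. Its kernel therefore has dimension at most $10$.
\end{proof}

\begin{lemma}\label{rigid}
Two integrable equations $F,F'$ of the form (\ref{F}) with the same quadratic
part coincide.
\end{lemma}

\begin{proof}
Take $U_0=0$ and any $E$ with $\det G\ne0$. The two equations have the same $G$
and $H$, so $\Delta=\Delta'=0$ gives $\kappa=\kappa'$. Thus $F=F'$ on $S^2E$. By
continuity this holds for every $E$, that is, on all singular matrices $U$. For
such matrices $\adj U$ takes all values $p^2$, whence $B=B'$ and
$F'-F=(c'-c)\det U$.

Now fix one $E$ with $\det G\ne0$, and a null vector $q\notin E$. The point
$U_0=\epsilon q^2$ satisfies both equations, and
$$
\det(U_0+MVM^t)=\epsilon\delta^2\det V,\qquad \delta=\det(M,q)\ne0.
$$
At this point the two equations again have the same $G$ and $H$, so that
$$
0=\Delta'-\Delta=4(c'-c)\,\epsilon\delta^2\det G.
$$
For small $\epsilon\ne0$ the matrix $G$ is still non-degenerate, and $c=c'$.
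\end{proof}

\subsection{Integrability of the normal forms}

\begin{lemma}\label{forms}
Equations 1--6 of Theorem~\ref{thm3} satisfy $\Delta=0$ for all $U_0\in X$ and
all $E$.
\end{lemma}

\begin{proof}
All these equations have degree at most two, so $\kappa=0$. For equation~1 we
also have $H=0$.

In equations 2--5 the quadratic part is, up to sign, a single minor $(ij|kl)$,
namely $(12|12)$, $(14|24)$, $(12|34)$ and $(12|34)$, respectively. Let
$m_1,\dots,m_4\in\bbbc^3$ be the rows of $M$, and put $a=m_i\times m_j$,
$b=m_k\times m_l$. The minor $(ij|kl)$ of $MVM^t$ is $a^t(\adj V)b$. Hence
$H=\pm\frac12(ab^t+ba^t)$, and (\ref{Delta}) becomes
$$
\Delta=(a^tGa)(b^tGb).
$$
Here $a^tGa=g(Ma,Ma)$, and the $i$-th and $j$-th components of $Ma$ are zero. In
each of the four equations, every variable $u_{rs}$ that occurs has an index
equal to $i$ or $j$. Therefore $g(Ma,Ma)=0$.

For equation~6 we may assume, by continuity, that $E=\{\xi:\nu^t\xi=0\}$ with all
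$\nu_i\ne0$. The six off-diagonal entries are then linear coordinates on
$S^2E=\{U:U\nu=0\}$, and $F$ is a non-degenerate quadratic form in these entries.
Choose $C$ such that $MCM^t$ has the same off-diagonal entries as $U_0$. Then
$$
f(V)=F\big(M(V+C)M^t\big)=\tr\big(H\adj(V+C)\big).
$$
By (\ref{basis}) we may take $H$ to be either $I$ or of the form
${\rm diag}(h_1,h_2,0)$. The second case is impossible, as $\tr(H\adj V)$ would
not depend on $v_{12}$. Thus $f(V)=\sigma(V+C)$, and (\ref{sigma}) gives
$G=\hat C$ and
$$
\Delta=2\tr\hat C^2-(\tr\hat C)^2=-4\sigma(C)=-4f(0)=0.
$$
\end{proof}

\subsection{Classification results: proof of Theorem \ref{thm3}}

For each of the equations 2--6 we choose a regular point $U_0$ as follows:
\begin{center}
\begin{tabular}{|c|l|l|}
\hline Eq. & Non-zero $u_{ij}$ at $U_0$, $i\le j$ & Symbol \\
\hline 2 & none & $\xi_1\xi_3+\xi_2\xi_4$ \\
\hline 3 & $u_{14}=1$ & $\xi_1\xi_3+\xi_2\xi_4$ \\
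\hline 4 & $u_{13}=u_{24}=1$ & $\xi_1\xi_3+\xi_2\xi_4$ \\
\hline 5 & $u_{13}=u_{24}=1,\ u_{11}=-1$ & $\xi_1(\xi_1+\xi_3)+\xi_2(\xi_2+\xi_4)$ \\
\hline 6 & $u_{24}=u_{34}=1,\ u_{12}=\frac1\alpha,\ u_{13}=-\frac1\beta$ &
$\xi_1(\alpha\xi_2+\beta\xi_3)+\xi_4(\xi_3-\xi_2)$ \\
\hline
\end{tabular}
\end{center}
The last symbol has rank four because $\alpha+\beta\ne0$. Thus all six equations
are non-degenerate, and they are integrable by Lemma~\ref{forms} and
Theorem~\ref{thm1}.

The next table gives a family of null planes $\langle p,q\rangle$ of each symbol.
The quartic is obtained by substituting $U=p^2+q^2$ into the quadratic part of
the equation.
\begin{center}
{\small
\begin{tabular}{|c|l|l|l|l|}
\hline Eq. & $p$ & $q$ & Quartic & Roots \\
\hline 2 & $(\lambda,0,0,1)$ & $(0,\lambda,-1,0)$ & $\lambda^4$ & $0,0,0,0$ \\
\hline 3 & $(1,\lambda,0,0)$ & $(0,0,-\lambda,1)$ & $-\lambda$ & $0,\infty,\infty,\infty$ \\
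\hline 4 & $(\lambda,0,0,1)$ & $(0,\lambda,-1,0)$ & $\lambda^2$ & $0,0,\infty,\infty$ \\
\hline 5 & $(\lambda,0,-\lambda,1)$ & $(0,\lambda,-1,-\lambda)$ & $\lambda^2(\lambda^2+1)$ & $0,0,i,-i$ \\
\hline 6 & $(1,0,0,\lambda)$ & $(0,\lambda+\beta,\lambda-\alpha,0)$ &
$\gamma\lambda(\lambda+\beta)(\lambda-\alpha)$ & $0,\infty,\alpha,-\beta$ \\
\hline
\end{tabular}}
\end{center}
In each row $p=e_1+\lambda e_2$ and $q=e_3+\lambda e_4$ for some basis
$e_1,\dots,e_4$. Since these planes are null for all $\lambda$, in this basis the
symbol is a multiple of $\xi_1\xi_4-\xi_2\xi_3$. So the equation takes the form
(\ref{F}), and the listed quartic is its $\psi_+$, up to a non-zero factor. By
Theorem~\ref{thm2}(1), $\psi_-=0$. For equation~1 both quartics vanish.

Now take an arbitrary integrable non-degenerate equation, and bring it to the
form (\ref{F}). Let us identify $\xi$ with the matrix
$\left(\begin{smallmatrix}\xi_1&\xi_2\\ \xi_3&\xi_4\end{smallmatrix}\right)$, so
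that the symbol is the determinant. Transposition preserves the symbol and
interchanges $\Pi_+$ with $\Pi_-$. By Theorem~\ref{thm2}(1) we may thus assume
that $\psi_-=0$. Right multiplication by $SL(2)$ preserves the symbol and each
plane $\Pi_-$, and acts on $\psi_+$ by the standard action on binary quartics.
Finally, the rescaling $F(U)\to F(tU)/t$ preserves $\ell$ and multiplies $\psi_+$
by $t$.

Hence $\psi_+$ is either zero, or can be replaced by any quartic with a
projectively equivalent set of roots, counted with multiplicities. The possible
multiplicities are $(4)$, $(3,1)$, $(2,2)$, $(2,1,1)$ and $(1,1,1,1)$. In the
first four cases there are at most three distinct roots, and they can be moved to
those of equations 2, 3, 4 and 5, respectively. Four distinct roots can be moved
to $0,\infty,\alpha,-\beta$ for some $\alpha,\beta$ with
$\alpha\beta(\alpha+\beta)\ne0$, which are the roots of equation~6.

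In every case our equation now has the same symbol and the same quartics at $U=0$
as one of the integrable equations 1--6 written in the form (\ref{F}). By
Theorem~\ref{thm2}(2) the two are $Sp(8)$-equivalent, and Theorem~\ref{thm3} is
proved.

\end{document}
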